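\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\MR}{\textup{(MR$_q$)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Maximal $L^q$-Regularity for the Fast Diffusion Equation}
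\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether non-negative solutions of the fast diffusion equation $\partial_tu-\Delta u^m=f$, $0<m<1$, on $\R^d$ have the maximal regularity of the heat equation. Our main result is that $\partial_tu$ and $D^2u^m$ are bounded in $L^q$ by $f$ for every $1<q<\infty$, with a weak type estimate at $q=1$. This holds for all $m$ if $d\le2$, in the whole supercritical range $m>(d-2)/d$ in every dimension, and for all $m>1-(d-1)^{-1/2}$ if $d\ge5$. Some restriction on $m$ is necessary in every dimension $d\geq 3$, and ours is of the correct order: the estimate fails for large $q$ when $m\le 1-\sqrt{12/(d-2)}$. The proof uses a space-time obstacle problem to change the solution on a small set into one with a bounded source. The same device gives $L^q$ estimates, $1<q\le2$, for the time derivative of the temperature in the two-phase Stefan problem.
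\end{abstract}

\section{Introduction}
We study non-negative solutions of the fast diffusion equation
\begin{equation}\label{eq:fde}
\partial_tu-\Delta u^m=f\quad\text{in }(0,\infty)\times\R^d,\qquad u(0)=u_0,\qquad 0<m<1,
\end{equation}
with a source $f$ that has no smoothness. Given $1<q<\infty$, the problem is to decide whether each term on the left is as integrable as $f$, that is, whether for $u_0=0$
\begin{equation}\tag{MR$_q$}
\|\partial_tu\|_{L^q}+\|D^2u^m\|_{L^q}\le C\,\|f\|_{L^q}.
\end{equation}
For $m=1$ this is the maximal regularity of the heat equation, a basic estimate of linear parabolic theory \cite{Lie}. It is invariant under both scalings of \eqref{eq:fde}, for all $m$ and $q$. However, for $m<1$ the diffusivity $mu^{m-1}$ blows up on the zero set of $u$, which depends on the solution and may be irregular.

Without a source, the time derivative is well understood. Aronson and B\'enilan \cite{AB}, B\'enilan and Crandall \cite{BC1}, and Crandall and Pierre \cite{CP} bound it by comparing a solution with rescaled copies of itself. Such arguments differentiate the source in time, so they give no derivative if $f$ is merely in $L^q$. For rough sources and $m>1$, Gess \cite{Ge} and Gess, Sauer and Tadmor \cite{GST} use velocity averaging to obtain fractional Sobolev regularity, of order less than one in time. For $m<1$, Gianazza and Schwarzacher \cite{GS} and B\"ogelein, Duzaar and Scheven \cite{BDS} show that $\nabla u^m\in L^{2+\varepsilon}_{\rm loc}$ when $m>(d-2)_+/(d+2)$. Maximal regularity is also known for linearisations of the porous medium equation around special solutions \cite{Ki,Se}. We are not aware of a result that gives \MR{} for \eqref{eq:fde} for all $q$, for any value of $m<1$.

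\paragraph{Contribution.}
Our main result is Theorem~\ref{thm:main}. It establishes \MR{} for all $1<q<\infty$, with endpoint estimates for integrable and for bounded sources, whenever $m$ exceeds an explicit threshold $m_d$. This answers the question completely in dimensions one and two, and in the supercritical range $m>(d-2)/d$ in all dimensions. For $d\ge4$ it also covers exponents below the critical one, where solutions may be unbounded and the usual Harnack inequality fails.

Theorem~\ref{thm:fail} shows that the answer is negative in general. In high dimensions, the two theorems place the transition at a distance of order $d^{-1/2}$ from $m=1$. So it occurs neither at the critical exponent $(d-2)/d$ nor at the Sobolev exponent $(d-2)/(d+2)$, both of which are at a distance of order $d^{-1}$.

The proof replaces the Calder\'on--Zygmund decomposition by an obstacle problem. For linear operators this decomposition is known as partial balayage and goes back to Br\'ezis and Strauss \cite{BS}. Ouyang, Spector and Stockdale \cite{OSS} recently used it to prove a dimension-free weak type bound for the Riesz transform; see \cite{BHV,Ou} for further linear applications. We use it in space-time, for the difference of two solutions of a nonlinear equation. In place of linearity, only $L^1$-contraction is needed.

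\paragraph{Outline.}
Section~\ref{sec:notation} fixes notation and lists the known results that we use. Section~\ref{sec:main} states our theorems, and Section~\ref{sec:proof} proves the positive one. Section~\ref{sec:examples} constructs the counterexamples. Section~\ref{sec:general} applies the method to the Stefan problem. Appendix~\ref{app:bernstein} contains a gradient estimate for the equation without source.

\section{Notations and assumptions}\label{sec:notation}
Points of $\R^{1+d}$ are written $z=(t,x)$. The operators $\nabla$, $D^2$ and $\Delta$ act in $x$. We write $|\cdot|$ for Lebesgue measure and $\|\cdot\|_q$ for the $L^q$ norm of a function over its domain of definition. A \emph{strip} is a set $(0,T)\times\R^d$ with $T<\infty$. Constants $C$ depend only on $d$, $m$ and $q$, and may change from line to line. For $U>0$ we use the cylinders
\[
Q_U(t,x)=(t-U,t+U)\times B_{U^{m/2}}(x),\qquad Q_U=Q_U(0).
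\]

\paragraph{Mild solutions.}
Let $\varphi:\R\to\R$ be continuous and non-decreasing with $\varphi(0)=0$. Except in Section~\ref{sec:general}, $\varphi(s)=|s|^{m-1}s$. The operator $-\Delta\varphi$ is $m$-accretive in $L^1(\R^d)$. Hence, for $u_0\in L^1(\R^d)$ and $f$ integrable on strips, the problem $\partial_tu-\Delta\varphi(u)=f$, $u(0)=u_0$, has a unique mild solution
\[
u=S(u_0,f)\in C([0,\infty);L^1(\R^d)).
\]
The following properties are classical, see \cite{Ba,BC2,Va1}. The uniqueness statement is due to Br\'ezis and Crandall \cite{BrC}.

\begin{proposition}\label{prop:mild}
Let $u=S(u_0,f)$ and $\bar u=S(\bar u_0,\bar f)$.
\begin{enumerate}
\item\label{it:contr} For all $T>0$,
\[
\|u(T)-\bar u(T)\|_1\le\|u_0-\bar u_0\|_1+\int_0^T\!\!\int\Big(\sgn(u-\bar u)(f-\bar f)+\ind_{\{u=\bar u\}}|f-\bar f|\Big).
\]
\item\label{it:Ls} The map $S$ preserves order, and $\|u(T)\|_s\le\|u_0\|_s+\int_0^T\|f(t)\|_s\dd t$ for $1\le s\le\infty$.
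\item\label{it:uniq} If $u_0$ and $f$ are bounded, then $u$ is the only distributional solution in $C([0,\infty);L^1)$ with these data that is bounded on strips.
\item\label{it:energy} If $u_0=0$ and $f$ is bounded, then for all $T>0$ and all convex $J\in C^2(\R)$ with $J(0)=J'(0)=0$,
\[
\int_0^T\!\!\int|\nabla\varphi(u)|^2\le\int_0^T\!\!\int f\varphi(u),\qquad \int J(u(T))\le\int_0^T\!\!\int fJ'(u).
\]
\end{enumerate}
\end{proposition}

\paragraph{Local solutions.}
Let $g$ be a bounded function on an open subset of $\R^{1+d}$. A \emph{weak solution with source $g$} is a locally bounded function $w\ge0$ with $\nabla w^m\in L^2_{\rm loc}$ and $\partial_tw-\Delta w^m=g$ in the sense of distributions.

\begin{proposition}\label{prop:local}
Let $0<m<1$.
\begin{enumerate}
\item\label{it:cont} A uniformly bounded family of weak solutions with uniformly bounded sources is locally equicontinuous \cite{CD,Sa}. If a sequence in this family converges locally uniformly and its sources tend to zero uniformly, then the limit is a weak solution with source $0$.
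\item\label{it:smooth} On the open set $\{w>0\}$, a weak solution has a continuous gradient, and $\partial_tw,D^2w\in L^s_{\rm loc}$ for all $s<\infty$. If $w\le1$ and $|g|\le1$ in $Q_1$, and $w(0)\ge\delta>0$, then $|\nabla w(0)|\le C(d,m,\delta)$.
\item\label{it:approx} A weak solution $w\le1$ in $Q_1$ with source $0$ is, in $Q_{3/4}$, the pointwise limit of smooth solutions with source $0$ and values in $(0,2]$ \cite{DK}.
\item\label{it:harnack} If $m>(d-2)_+/d$, there are $c,C>0$ such that every weak solution on $\R^{1+d}$ with source $0$ satisfies $w(t_0,x_0)\le Cw(t,x)$ whenever $|x-x_0|<\rho$ and $|t-t_0|<c\,w(t_0,x_0)^{1-m}\rho^2$ for some $\rho>0$ \cite[Ch.~6]{DGV}.
\end{enumerate}
\end{proposition}

Item~\eqref{it:smooth} follows from item~\eqref{it:cont} and the linear $L^s$ and Schauder estimates \cite{Lie}, because near a point of positivity the equation is uniformly parabolic with a continuous coefficient. In item~\eqref{it:approx} one solves the Dirichlet problem with boundary data $w+\varepsilon$.

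A central quantity is
\[
H[w]:=|\nabla w^{m/2}|^2=\tfrac{m^2}{4}\,w^{m-2}|\nabla w|^2\quad\text{on }\{w>0\},\qquad H[w]:=0\quad\text{on }\{w=0\}.
\]
It scales like the source. Indeed, if $w$ is a weak solution, then so are
\begin{equation}\label{eq:scaling}
U^{-1}w(t_0+Ut,\,x_0+U^{m/2}x)\qquad\text{and}\qquad w(t/\lambda,\,x/\sqrt\lambda).
\end{equation}
The first transformation rescales $Q_U(t_0,x_0)$ to $Q_1$ and changes the size of neither $g$ nor $H$. The second divides both by $\lambda$.

Our positive results hold under the following condition.

\begin{assumption}\label{asn:m}
We have $m_d<m<1$, where
\[
m_1=m_2=0,\qquad m_d=\frac{d-1}{d+3}\quad(d=3,4),\qquad m_d=1-\frac1{\sqrt{d-1}}\quad(d\ge5).
\]
\end{assumption}

\begin{remark}
One has $m_d=(d-2)_+/d$ for $d\le3$ and $m_d<(d-2)/d$ for $d\ge4$. For $d\ge11$ the assumption also admits the exponent $(d-2)/(d+2)$ of the Yamabe flow.
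\end{remark}

\section{A maximal regularity theorem}\label{sec:main}
For $\tau>0$ and $y\in\R^d\setminus\{0\}$ we use the difference quotients
\[
\partial_t^\tau v(t,x)=\frac{v(t+\tau,x)-v(t,x)}{\tau},\qquad D^2_yv(t,x)=\frac{v(t,x+y)-2v(t,x)+v(t,x-y)}{|y|^2}.
\]

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asn:m} hold. Let $u_0\in L^1(\R^d)$ and $f\in L^1((0,\infty)\times\R^d)$ be such that $u=S(u_0,f)$ is non-negative.
\begin{enumerate}
\item\label{it:Lq} If $u_0=0$ and $f\in L^q$ for some $1<q<\infty$, then
\[
\|\partial_tu\|_q+\|D^2u^m\|_q+\|\nabla u^{m/2}\|_{2q}^2\le C\|f\|_q .
\]
\item\label{it:Linf} If $u_0=0$ and $f\in L^\infty$, then $\|\nabla u^{m/2}\|_\infty^2\le C\|f\|_\infty$.
\item\label{it:weak} Without further assumptions, for all $\tau$, $y$ and $\lambda>0$,
\[
\big|\big\{|\partial_t^\tau u|+|D^2_yu^m|>\lambda\big\}\big|\le\frac C\lambda\big(\|u_0\|_1+\|f\|_1\big).
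\]
\end{enumerate}
\end{theorem}

The source may change sign, and the hypothesis $u\ge0$ is automatic if $u_0,f\ge0$. A change of time extends item~\eqref{it:Lq} to general initial data.

\begin{corollary}\label{cor:initial}
In the setting of Theorem~\ref{thm:main}, let $u_0\in L^q$ and $f\in L^q$ for some $1<q<\infty$. Then for all $\tau>0$,
\[
\|\partial_tu\|_{L^q((\tau,\infty)\times\R^d)}+\|D^2u^m\|_{L^q((\tau,\infty)\times\R^d)}\le C\big(\tau^{\frac1q-1}\|u_0\|_q+\|f\|_q\big).
\]
\end{corollary}

For $d\ge3$, the lower bound on $m$ cannot be removed.

\begin{theorem}\label{thm:fail}
Let $d\ge3$ and $0<m<1$, and suppose that
\[
m<\tfrac1{97}\qquad\text{or}\qquad(d-2)(1-m)^2\ge12 .
\]
Then there is a bounded, compactly supported $f$ such that $u=S(0,f)$ is non-negative and $\partial_tu\notin L^q$ for all sufficiently large $q$.
\end{theorem}

\begin{remark}[The threshold in high dimensions]
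Let $m_d^*$ be the smallest number such that \MR{} holds for all $1<q<\infty$ and all $m\in(m_d^*,1)$. For $d\ge5$, the two theorems give
\[
\frac1{\sqrt{d-1}}\le1-m_d^*\le\frac{\sqrt{12}}{\sqrt{d-2}} .
\]
\end{remark}

\begin{remark}[Assumptions of Theorem~\ref{thm:main}]
Assumption~\ref{asn:m} enters the proof only through the Liouville property in Lemma~\ref{lem:liouville}. We do not determine the exact value of $m_d^*$ for $d\ge3$, nor the set of admissible $q$ when $m\le m_d$. Solutions that change sign are not covered either.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The argument has three ingredients, which are combined in Section~\ref{sec:conclusion}.
\begin{description}
\item[Truncation.] For each $\lambda>0$, an obstacle problem produces a solution $u_\lambda$ whose source is bounded by $2\lambda$ and which equals $u$ outside a set of controlled measure.
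\item[Gradient bound.] A bounded source implies that $H$ is bounded. Together with the truncation, this controls the distribution function of $H$.
\item[Freezing the diffusivity.] Where $u$ lies in a narrow band of values, the equation is a small perturbation of a heat equation. Restricting $u$ to such a band creates an error of size $H$.
\end{description}
All three concern the following class.

\begin{definition}
For $\Lambda>0$, let $\cB_\Lambda$ be the set of weak solutions $w$ on $\R^{1+d}$ that are integrable on strips, have a source $g$ with $|g|\le\Lambda$, and satisfy $0\le w(t,x)\le\Lambda t_+$.
\end{definition}

\subsection{Truncation}
Let $u=S(u_0,f)$ with integrable data. For $\lambda>0$ put
\[
f_\lambda=f\,\ind_{\{|f|\le\lambda\}},\qquad E(\lambda)=\|u_0\|_1+\|f-f_\lambda\|_1 .
\]
Informally, $u_\lambda$ solves the two-phase obstacle problem
\[
\partial_tw-\Delta\varphi(w)\in f_\lambda-\lambda\operatorname{Sign}(w-u),\qquad w(0)=0,
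\]
in which $w$ is pushed towards $u$ at rate $\lambda$ wherever the two differ. We construct it by penalisation. Let $\psi_j(s)=\max(-1,\min(1,js))$. The first lemma holds for every $\varphi$ and needs no sign condition.

\begin{lemma}\label{lem:penal}
For every $j\ge1$ there is $w_j\in C([0,\infty);L^1)$ such that
\[
w_j=S(0,g_j),\qquad g_j=f_\lambda-\lambda\psi_j(w_j-u).
\]
For all $T>0$ it satisfies
\begin{equation}\label{eq:penal}
\|w_j(T)-u(T)\|_1+\lambda\int_0^T\!\!\int|\psi_j(w_j-u)|\le E(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:mild}\eqref{it:contr}, the map $\Phi w=S(0,f_\lambda-\lambda\psi_j(w-u))$ satisfies
\[
\|\Phi w(t)-\Phi\bar w(t)\|_1\le\lambda j\int_0^t\|w(s)-\bar w(s)\|_1\dd s .
\]
So it has a unique fixed point in $C([0,T];L^1)$ for every $T$, and this defines $w_j$. We have $g_j-f=(f_\lambda-f)-\lambda\psi_j(w_j-u)$, and $\psi_j(s)$ has the sign of $s$ and vanishes at $0$. Therefore
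\[
\sgn(w_j-u)(g_j-f)+\ind_{\{w_j=u\}}|g_j-f|\le|f-f_\lambda|-\lambda|\psi_j(w_j-u)| .
\]
A second use of Proposition~\ref{prop:mild}\eqref{it:contr} gives \eqref{eq:penal}.
\end{proof}

From now on, functions on $(0,\infty)\times\R^d$ are extended by zero to $t\le0$.

\begin{proposition}\label{prop:trunc}
Suppose that $u\ge0$. For every $\lambda>0$ there is $u_\lambda\in\cB_{2\lambda}$ such that
\begin{equation}\label{eq:trunc}
|\{u_\lambda\ne u\}|\le\frac{E(\lambda)}\lambda,\qquad\|u_\lambda(t)-u(t)\|_1\le E(\lambda)\quad\text{for a.e. }t.
\end{equation}
Its source is $g_\lambda=f_\lambda-\lambda k_\lambda$, where $|k_\lambda|\le1$ and $\|k_\lambda\|_1\le E(\lambda)/\lambda$.
\end{proposition}

\begin{proof}
Since $|g_j|\le2\lambda$, we have $|w_j|\le2\lambda t_+$. On $\{w_j<-1/j\}$ we have $\psi_j(w_j-u)=-1$, because $u\ge0$. Hence $g_j=f_\lambda+\lambda\ge0$ there. Proposition~\ref{prop:mild}\eqref{it:energy} with $J(s)=(-s-1/j)_+^3$ then shows that $w_j\ge-1/j$.

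By \eqref{eq:penal}, $g_j$ is bounded in $L^1$. So Proposition~\ref{prop:mild}\eqref{it:energy} also bounds $\nabla\varphi(w_j)$ in $L^2$ of every strip. The same is true of $\nabla w_j$, since $\varphi^{-1}$ is locally Lipschitz. The equation bounds $\partial_tw_j$ in $L^2(0,T;H^{-1}(B_R))$ for all $T$ and $R$. By the Aubin--Lions lemma, along a subsequence $w_j$ converges almost everywhere to some $u_\lambda$, and $\psi_j(w_j-u)$ converges weakly-$*$ in $L^\infty$ to some $k_\lambda$.

It follows that $0\le u_\lambda\le2\lambda t_+$ and that $u_\lambda$ is a weak solution on $\R^{1+d}$ with source $g_\lambda$. The bounds on $k_\lambda$ follow from \eqref{eq:penal} by lower semicontinuity. At almost every point where $u_\lambda\ne u$, we have $|\psi_j(w_j-u)|=1$ for large $j$. Fatou's lemma in \eqref{eq:penal} now gives \eqref{eq:trunc}. In particular, $u_\lambda$ is integrable on strips.
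\end{proof}

\subsection{Gradient bound}
We begin with a Liouville property for solutions whose growth is invariant under the first scaling in \eqref{eq:scaling}.

\begin{lemma}\label{lem:liouville}
Let Assumption~\ref{asn:m} hold. Let $w$ be a weak solution on $\R^{1+d}$ with source $0$, such that $w(0)=0$ and $\sup_{Q_R}w\le R$ for all $R\ge1$. Then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $d\le2$. If $w(z_0)>0$ at some point, then Proposition~\ref{prop:local}\eqref{it:harnack} with large $\rho$ gives $w(z_0)\le Cw(0)=0$, a contradiction.

Let $d\ge3$. For $R\geq 1$, the function $R^{-1}w(Rt,R^{m/2}x)$ is a weak solution in $Q_1$ with source $0$ and values in $[0,1]$. Lemma~\ref{lem:bernstein} provides an exponent $0<\sigma<m/2$ for which, after scaling back,
\[
|w^\sigma(t,x)-w^\sigma(t,y)|\le CR^{\sigma-m/2}|x-y|\qquad\text{for }(t,x),(t,y)\in Q_{R/2}.
\]
Letting $R\to\infty$, we see that $w$ does not depend on $x$. The equation then gives $\partial_tw=0$, so $w\equiv w(0)=0$.
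\end{proof}

The next step is a blow-up argument, of the kind used to prove optimal growth in obstacle problems \cite{KKPS}.

\begin{lemma}\label{lem:growth}
Under Assumption~\ref{asn:m} there is $\delta=\delta(d,m)\in(0,\frac12]$ with the following property. If $w$ is a weak solution on $\R^{1+d}$ with source $g$, and
\[
|g|\le\delta,\qquad w(0)\le\delta,\qquad\sup_{Q_R}w\le R\quad\text{for all }R\ge1,
\]
then $\sup_{Q_1}w\le\frac12$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $w_j$ for $\delta=1/j$ and every $j\ge2$. By Proposition~\ref{prop:local}\eqref{it:cont}, a subsequence converges locally uniformly to a function $w$ that satisfies the hypotheses of Lemma~\ref{lem:liouville}. So $w\equiv 0$, which contradicts $\sup_{Q_1}w_j>\frac12$.
\end{proof}

\begin{proposition}\label{prop:grad}
Under Assumption~\ref{asn:m} there is $C_0=C_0(d,m)$ such that $H[w]\le C_0\Lambda$ for every $w\in\cB_\Lambda$.
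\end{proposition}

\begin{proof}
By the second scaling in \eqref{eq:scaling}, we may assume that $\Lambda=\delta$. Fix $z=(t,x)$ with $w(z)>0$ and let
\[
U=\inf\Big\{R_0>0:\ \sup_{Q_R(z)}w\le R\ \text{ for all }R\ge R_0\Big\}.
\]
Then $U<\infty$, because $\sup_{Q_R(z)}w\le\delta(t+R)$. Also $U\ge w(z)>0$, and the defining inequality holds for $R=U$ as well.

We claim that $w(z)>\delta U$. If not, apply Lemma~\ref{lem:growth} to
\[
\tilde w(s,y)=U^{-1}w(t+Us,\,x+U^{m/2}y).
\]
This gives $\sup_{Q_U(z)}w\le U/2$. But then $\sup_{Q_R(z)}w\le R$ for all $R\ge U/2$, against the definition of $U$.

Thus $\tilde w\le1$ in $Q_1$ and $\tilde w(0)>\delta$. By Proposition~\ref{prop:local}\eqref{it:smooth}, $H[w](z)=H[\tilde w](0)\le C$.
\end{proof}

Since $w$ is continuous, it follows that $w^{m/2}$ is Lipschitz in $x$, and that $H[w]=|\nabla w^{m/2}|^2$ almost everywhere on $\R^{1+d}$.

\subsection{Freezing the diffusivity}
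We use the maximal regularity of the heat equation in the following form \cite{Lie}. For $1<q<\infty$ there is $K=K(d,q)$ such that
\begin{equation}\label{eq:heat}
\|a^{-1}\partial_tV\|_{L^q(\{t<T\})}\le K\,\|a^{-1}\partial_tV-\Delta V\|_{L^q(\{t<T\})}
\end{equation}
whenever $a,T>0$, the function $V$ vanishes for $t\le0$, and $V,\partial_tV,D^2V\in L^q(\{t<T\})$. The constant does not depend on $a$, by a rescaling of time.

\begin{proposition}\label{prop:band}
Let $1<q<\infty$, and let $w\in\cB_\Lambda$ have source $g$. If $g$ and $H[w]$ belong to $L^q$, then
\[
\|\partial_tw\|_q+\|D^2w^m\|_q\le C\big(\|g\|_q+\|H[w]\|_q\big),
\]
with $C$ independent of $\Lambda$.
\end{proposition}

\begin{proof}
Fix $T>0$, and take norms over $\{t<T\}$ until we let $T\to\infty$. By Proposition~\ref{prop:local}\eqref{it:cont}, $w$ is uniformly continuous on $\{t\le T\}$. It is also integrable there, so $\{w\ge\ell,\ t\le T\}$ is compact for every $\ell>0$.

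Choose $\eta\in(0,\frac14)$ so small that $|s^{m-1}-1|\le(2K+2)^{-1}$ for $|s-1|\le2\eta$. Choose $\chi\in C_c^\infty(1-2\eta,1+2\eta)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,1+\eta]$. For $h>0$ let $\chi_h(s)=\chi(s/h)$ and
\[
V=\int_0^{w}\chi_h(s)\varphi'(s)\dd s,\qquad a=\varphi'(h),\qquad\rho=(w/h)^{m-1},\qquad A_h=\{|w/h-1|<2\eta\}.
\]
By the compactness just noted and Proposition~\ref{prop:local}\eqref{it:smooth}, $V$ is admissible in \eqref{eq:heat}, and $\chi_h(w)\partial_tw\in L^q$. The chain rule gives $a^{-1}\partial_tV=\rho\,\chi_h(w)\partial_tw$ and
\[
a^{-1}\partial_tV-\Delta V=(\rho-1)\chi_h(w)\partial_tw+\chi_h(w)g-\chi_h'(w)\varphi'(w)|\nabla w|^2 .
\]
The last term is at most $CH[w]\ind_{A_h}$ in absolute value. We insert these identities in \eqref{eq:heat} and absorb the first term on the right, to get
\[
\tfrac12\|\chi_h(w)\partial_tw\|_q\le C\big\|(|g|+H[w])\ind_{A_h}\big\|_q .
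\]
Now raise this to the power $q$ and sum over $h=(1+\eta)^i$, $i\in\mathbb Z$. The intervals $[h,(1+\eta)h]$ cover $(0,\infty)$, and the sets $A_h$ have bounded overlap. Letting $T\to\infty$, we obtain
\[
\|\ind_{\{w>0\}}\partial_tw\|_q\le C\big(\|g\|_q+\|H[w]\|_q\big).
\]
For $\ell>0$, the distributional time derivative of $(w-\ell)_+$ on $\R^{1+d}$ is $\ind_{\{w>\ell\}}\partial_tw$. Letting $\ell\to0$ gives the bound for $\partial_tw$.

By the equation, $\Delta w^m=\partial_tw-g$ obeys the same bound. For almost every $t$ we have $w^m(t)\in L^{1/m}(\R^d)$. So the second derivatives of $w^m(t)$ are, up to sign, the second order Riesz transforms of $\Delta w^m(t)$, with no harmonic polynomial added. The Calder\'on--Zygmund inequality completes the proof.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u_\lambda$ be as in Proposition~\ref{prop:trunc} and put $C_1=2C_0$. By Proposition~\ref{prop:grad}, $H[u_\mu]\le C_1\mu$ for every $\mu>0$. Two functions that are Lipschitz in $x$ have the same gradient almost everywhere on the set where they agree. Hence, for $0<\mu<\lambda$,
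\begin{equation}\label{eq:distr}
|\{H[u_\lambda]>C_1\mu\}|\le|\{u_\lambda\ne u_\mu\}|\le\frac{E(\lambda)}\lambda+\frac{E(\mu)}\mu\le\frac{2E(\mu)}\mu .
\end{equation}
For $\mu\ge\lambda$ the set on the left is empty.

For item~\eqref{it:Lq} we have $E(\mu)=\iint_{\{|f|>\mu\}}|f|$. By \eqref{eq:distr} and Fubini's theorem,
\[
\|H[u_\lambda]\|_q^q\le2qC_1^q\int_0^\infty\mu^{q-2}E(\mu)\dd\mu=\frac{2q}{q-1}\,C_1^q\,\|f\|_q^q .
\]
Moreover $\|\lambda k_\lambda\|_q^q\le\lambda^{q-1}E(\lambda)\le\|f\|_q^q$, so $\|g_\lambda\|_q\le2\|f\|_q$. Proposition~\ref{prop:band} gives
\[
\|\partial_tu_\lambda\|_q+\|D^2u_\lambda^m\|_q+\|\nabla u_\lambda^{m/2}\|_{2q}^2\le C\|f\|_q
\]
uniformly in $\lambda$. As $\lambda\to\infty$ we have $E(\lambda)\to0$. By \eqref{eq:trunc}, the functions $u_\lambda$, $u_\lambda^m$ and $u_\lambda^{m/2}$ then converge in $L^1_{\rm loc}$ to $u$, $u^m$ and $u^{m/2}$. The estimate passes to the limit.

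For item~\eqref{it:Linf}, take any $\lambda>\|f\|_\infty$. Then $E(\lambda)=0$, so $u=u_\lambda$ and $H[u]\le C_1\lambda$.

For item~\eqref{it:weak}, put $M=\|u_0\|_1+\|f\|_1$. Since $E(\mu)\le M$, \eqref{eq:distr} gives $\|H[u_\lambda]\|_2^2\le4C_1^2\lambda M$. Also $\|g_\lambda\|_2^2\le\|g_\lambda\|_\infty\|g_\lambda\|_1\le2\lambda M$. By Proposition~\ref{prop:band} with $q=2$,
\[
\|\partial_t^\tau u_\lambda\|_2^2+\|D_y^2u_\lambda^m\|_2^2\le\|\partial_tu_\lambda\|_2^2+\|D^2u_\lambda^m\|_2^2\le C\lambda M .
\]
The difference quotients of $u$ and $u_\lambda$ agree outside four translates of $\{u\ne u_\lambda\}$, whose total measure is at most $4M/\lambda$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:initial}]
Let $\zeta(s)=\min(s/(m\tau),1)$ and $t(s)=\int_0^s\zeta^{m-1}$, so that $t(m\tau)=\tau$. Define
\[
\bar u(s)=\zeta(s)\,u(t(s)),\qquad\bar f(s)=\zeta'(s)\,u(t(s))+\zeta(s)^mf(t(s)).
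\]
Then $\bar u=S(0,\bar f)$. For bounded data this follows from the homogeneity of $\varphi$ and Proposition~\ref{prop:mild}\eqref{it:uniq}. For general data it follows by approximation in $L^1$.

Since $\mathrm ds=\zeta^{1-m}\dd t$ and $\zeta\le1$, Proposition~\ref{prop:mild}\eqref{it:Ls} and H\"older's inequality give
\[
\|\bar f\|_q\le(m\tau)^{\frac1q-1}\sup_{t\le\tau}\|u(t)\|_q+\|f\|_q\le C\big(\tau^{\frac1q-1}\|u_0\|_q+\|f\|_q\big).
\]
Apply Theorem~\ref{thm:main}\eqref{it:Lq} to $\bar u$, and note that $\bar u(m\tau+s)=u(\tau+s)$ for $s\ge0$.
\end{proof}

\section{Examples}\label{sec:examples}
We first show that the power in Theorem~\ref{thm:main}\eqref{it:Linf} is optimal, and then prove Theorem~\ref{thm:fail}.

\begin{example}[Quadratic contact]
Let $\chi\ge0$ be smooth with compact support in $\{t>0\}$, and equal to $1$ near $(1,0)$. Then $u=|\chi x_1|^{2/m}$ solves \eqref{eq:fde} with $u_0=0$ and a bounded, compactly supported source. For $0<\sigma<m/2$, the function $u^\sigma$ is not Lipschitz in $x$.
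\end{example}

\subsection{Self-similar extinction}
In the subcritical range, \eqref{eq:fde} has self-similar solutions that vanish at a finite time; see King \cite{Kin}, Peletier and Zhang \cite{PZ} and V\'azquez \cite{Va2}. We need one whose maximum vanishes more slowly than linearly, and we construct it directly.

For $\alpha\in(0,1)$ put
\[
\varepsilon=(1-m)\alpha,\qquad\beta=\frac{1-\varepsilon}2,\qquad\gamma=\frac{1-m}m,\qquad n=d-2 .
\]
The function
\begin{equation}\label{eq:ss}
W(t,x)=\tau^\alpha F\big(|x|\tau^{-\beta}\big),\qquad\tau=1-t>0,
\end{equation}
satisfies $\partial_tW=\Delta W^m$ if the profile $V=F^m$ solves
\begin{equation}\label{eq:ode}
V''+\frac{d-1}rV'+\alpha F-\beta rF'=0,\qquad V(0)=1,\quad V'(0)=0 .
\end{equation}
In integrated form this reads
\begin{equation}\label{eq:int}
-r^{d-1}V'(r)=(\alpha+\beta d)\int_0^rF(s)s^{d-1}\dd s-\beta r^dF(r).
\end{equation}
The contraction principle gives a $C^2$ solution near $r=0$, with $V''(0)=-\alpha/d$. Let $[0,r_*)$ be the maximal interval on which it exists and is positive, and set
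\[
a(r)=-\frac{rV'(r)}{V(r)},\qquad b(r)=r^2V(r)^\gamma=\frac{r^2F(r)}{V(r)}.
\]

\begin{lemma}\label{lem:profile}
Under the hypotheses of Theorem~\ref{thm:fail} there is $\alpha\in(0,1)$ for which $r_*=\infty$, and $a$ and $b$ are positive and bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $V'<0$ near $0$, and \eqref{eq:ode} gives $V''<0$ at any later zero of $V'$. So $V'<0$ on $(0,r_*)$. Consequently $(r^{d-1}V')'\le-\alpha r^{d-1}F$, and since $F$ decreases, $-V'\ge\alpha rF/d$. As $F=V^{1+\gamma}$, this says that $(V^{-\gamma})'\ge\alpha\gamma r/d$. Hence
\begin{equation}\label{eq:b}
b\le\frac{2d}{\alpha\gamma}.
\end{equation}
It remains to bound $a$ on $(0,r_*)$. Such a bound prevents $V$ from reaching zero at a finite radius, so it also gives $r_*=\infty$.

\emph{Case $m<1/97$.} Take $\alpha=\frac12$. Suppose there is a first radius $r$ with $a(r)=n/2$. Then $V(s)\le V(r)(r/s)^{n/2}$ for $s\le r$. By \eqref{eq:int}, \eqref{eq:b} and $\beta\le\frac12$,
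\[
\frac n2\,r^nV(r)=-r^{d-1}V'(r)\le\frac{d+1}2\cdot\frac{4d}\gamma\int_0^rV(s)s^{n-1}\dd s\le\frac{4d(d+1)}{\gamma n}\,r^nV(r).
\]
Thus $\gamma\le8d(d+1)/(d-2)^2\le96$, which contradicts $m<1/97$. So $a<n/2$ throughout.

\emph{Case $n(1-m)^2\ge12$.} Put $B=2/\gamma$ and $A=n-B$. We claim that for $\alpha$ close to $1$,
\begin{equation}\label{eq:AB}
A>\frac d2,\qquad A\varepsilon^2>2B\varepsilon+8 .
\end{equation}
The first inequality is equivalent to $n>2+2B$, which holds because $2+2B\le4/(1-m)$. At $\alpha=1$ the second reads $n(1-m)^2>8+6m-2m^2$, and the right side is less than $12$. By continuity we can fix $\alpha<1$ satisfying \eqref{eq:AB}.

Let a dot denote differentiation in $\log r$. By \eqref{eq:ode},
\[
\dot b=b(2-\gamma a),\qquad\dot a=-na+a^2+b(\alpha+\beta a/m).
\]
In the variables $X=b/(2mA)$ and $Y=a/B$ this becomes
\[
\dot X=2X(1-Y),\qquad\dot Y=-BY(1-Y)+A\big(\varepsilon X(1-Y)-Y(1-X)\big).
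\]
We show that the trajectory stays in the region
\[
\mathcal R=\Big\{(X,Y)\in(0,1)^2:\ \Psi>\frac\varepsilon2\Big\},\qquad\Psi=\frac{Y(1-X)}{X(1-Y)} .
\]
As $r\to0$ we have $(X,Y)\to(0,0)$ and $a/b\to\alpha/d$. So $\Psi\to A\varepsilon/d>\varepsilon/2$, and the trajectory starts in $\mathcal R$. Since $X,Y>0$, it can leave only through one of three parts of the boundary.
\begin{itemize}
\item The corner $(1,1)$ is an equilibrium, so it is not reached at a finite radius.
\item On the segment $Y=1$, $X<1$, we have $\dot Y=-A(1-X)<0$.
\item On the curve $\Psi=\varepsilon/2$ inside $(0,1)^2$ we have $Y<X$. By \eqref{eq:AB},
\[
\frac{\dot\Psi}\Psi=\frac{\dot Y}{Y(1-Y)}-\frac{\dot X}{X(1-X)}=-B+\frac{A\varepsilon}2\,\frac XY-\frac4\varepsilon\,\frac YX\ge-B+\frac{A\varepsilon}2-\frac4\varepsilon>0 .
\]
\end{itemize}
So the trajectory never leaves $\mathcal R$, and $a<B$.
\end{proof}

\subsection{Failure of maximal regularity}

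\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $W$ be given by \eqref{eq:ss} with the profile of Lemma~\ref{lem:profile}, and let $W=0$ for $t\ge1$. Then $W$ is continuous, because $W\le\tau^\alpha$. For $t<1$, with $a$ and $b$ evaluated at $|x|\tau^{-\beta}$,
\begin{equation}\label{eq:W}
\Delta W^m=\partial_tW=-\frac W\tau\Big(\alpha+\frac{\beta a}m\Big),\qquad|\nabla W^m|=\frac{aW^m}{|x|},\qquad W^{1-m}=\frac{b\,\tau}{|x|^2}.
\end{equation}
It follows that $W$, $\nabla W^m$ and $\partial_tW$ are bounded on $[0,1)\times\R^d$ outside $G=[\frac12,\frac32]\times B_1$.

Take $\chi\in C_c^\infty((0,2)\times B_2)$ with $\chi\ge0$ and $\chi=1$ on $G$. Put $u=\chi^{2/m}W$, so that $u^m=\chi^2W^m$. For $t\ne1$ define $f=\partial_tu-\Delta u^m$. Then $f$ has compact support, vanishes on $G$, and is bounded elsewhere. Since $u(t)\to0$ uniformly as $t\uparrow1$, the equation holds across $t=1$ in the sense of distributions. By Proposition~\ref{prop:mild}\eqref{it:uniq}, $u=S(0,f)$.

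Finally, \eqref{eq:W} gives $|\partial_tu|\ge\alpha F(1)\tau^{\alpha-1}$ for $0<\tau<\frac12$ and $|x|<\tau^\beta$. Hence, for some $c_q>0$,
\[
\iint|\partial_tu|^q\ge c_q\int_0^{1/2}\tau^{(\alpha-1)q+\beta d}\dd\tau .
\]
This is infinite for $q\ge(1+\beta d)/(1-\alpha)$.
\end{proof}

\section{Towards general nonlinearities}\label{sec:general}
Lemma~\ref{lem:penal} uses neither homogeneity nor positivity, so it can extend other known estimates to smaller exponents. We illustrate this for Lipschitz $\varphi$. An example is the two-phase Stefan problem, $\varphi(s)=(s-1)_+-(-s)_+$, in which $u$ is the enthalpy and $\varphi(u)$ the temperature.

If $\varphi$ is $1$-Lipschitz and $w=S(0,g)$ with $g\in L^1\cap L^\infty$, the classical energy estimate reads
\begin{equation}\label{eq:stefan}
\|\partial_t\varphi(w)\|_2\le\|g\|_2 .
\end{equation}
For smooth non-degenerate $\varphi$ it follows by testing the equation with $\partial_t\varphi(w)$ and using $|\partial_t\varphi(w)|^2\le\partial_tw\,\partial_t\varphi(w)$. The general case follows by continuous dependence on $\varphi$ \cite{BC2}.

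\begin{theorem}
Let $\varphi$ be non-decreasing and $1$-Lipschitz with $\varphi(0)=0$. Let $1<q\le2$, $f\in L^1\cap L^q$ and $u=S(0,f)$, with no sign condition. Then
\[
\|\partial_t\varphi(u)\|_q\le C_q\|f\|_q ,
\]
where $C_q$ depends only on $q$.
\end{theorem}

\begin{proof}
Put $N(\mu)=\iint|f|\min(|f|,\mu)=\|f_\mu\|_2^2+\mu E(\mu)$, and let $w_j$ be as in Lemma~\ref{lem:penal}. By \eqref{eq:penal}, $\|g_j\|_2^2\le2N(\lambda)$. By \eqref{eq:stefan} and Proposition~\ref{prop:mild}\eqref{it:energy}, $\varphi(w_j)$ is bounded in $H^1_{\rm loc}(\R^{1+d})$. So a subsequence converges almost everywhere to some $\theta_\lambda$. Since $|\varphi(w_j)-\varphi(u)|\le|w_j-u|$, lower semicontinuity and Fatou's lemma in \eqref{eq:penal} give
\[
\|\partial_t\theta_\lambda\|_2^2\le2N(\lambda),\qquad|\{\theta_\lambda\ne\varphi(u)\}|\le\frac{E(\lambda)}\lambda,\qquad\|\theta_\lambda(t)-\varphi(u(t))\|_1\le E(\lambda)\quad\text{for a.e. }t.
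\]
We have $\partial_t\theta_\lambda=\partial_t\theta_\mu$ almost everywhere on $\{\theta_\lambda=\theta_\mu\}$. Hence, for $\mu\le\lambda$,
\[
|\{|\partial_t\theta_\lambda|>\mu\}|\le\frac{2E(\mu)}\mu+\frac{2N(\mu)}{\mu^2}\le\frac{4N(\mu)}{\mu^2}.
\]
For $\mu>\lambda$ the last bound follows from Chebyshev's inequality, because $N$ is non-decreasing. For $1<q<2$, integration gives
\[
\|\partial_t\theta_\lambda\|_q^q\le4q\Big(\frac1{q-1}+\frac1{2-q}\Big)\|f\|_q^q .
\]
For $q=2$ we have $\|\partial_t\theta_\lambda\|_2^2\le2\|f\|_2^2$ directly. Now let $\lambda\to\infty$.
\end{proof}

\appendix
\section{A gradient estimate without source}\label{app:bernstein}
The following lemma uses Bernstein's method, which Aronson \cite{Ar} introduced for the porous medium equation. The computation is of a known type. The condition $(d-1)(1-m)^2<1$ goes back to B\'enilan \cite{Be}, see also \cite{DS}, and the exponent $(d-1)/(d+3)$ appears in work of Xu \cite{Xu}. We include a proof of the local form that we need.

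\begin{lemma}\label{lem:bernstein}
Let $d\ge3$ and $m_d<m<1$. There are $\sigma\in(0,m/2)$ and $C$ such that every weak solution $w\le1$ in $Q_1$ with source $0$ satisfies
\[
|w^\sigma(t,x)-w^\sigma(t,y)|\le C|x-y|\qquad\text{for }(t,x),(t,y)\in Q_{1/2}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:local}\eqref{it:approx}, it suffices to treat smooth solutions in $Q_{3/4}$ with $0<w\le2$. Let
\[
\kappa=\frac1{m-1},\qquad\theta=\min(\kappa,-2),\qquad c_0=\kappa\theta-\frac{\theta^2}2-\frac{d-1}2 .
\]
If $m\ge\frac12$, then $2c_0=(1-m)^{-2}-(d-1)$. If $m<\frac12$, then $2c_0=4(1-m)^{-1}-(d+3)$. In both cases $m>m_d$ gives $c_0>0$.

Put $p=mw^{m-1}$, which is bounded below by $m2^{m-1}$. Put also $Z=|\nabla p|^2$, $P=p^\theta Z$ and $\cL=\partial_t-p\Delta$. The equation gives
\[
\cL p=\kappa Z,\qquad\cL Z=2Z\Delta p-2p|D^2p|^2+2\kappa\nabla p\cdot\nabla Z .
\]
At a point where $Z>0$, let $e=\nabla p/|\nabla p|$, $M=pD^2p$ and $\xi=\langle Me,e\rangle$. Then $\nabla p\cdot\nabla Z=2Z\xi/p$, and the product rule yields
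\[
p^{1-\theta}\cL P=2Z\tr M-2|M|^2+4(\kappa-\theta)Z\xi+\theta(\kappa-\theta+1)Z^2 .
\]
Since $|M|^2\ge\xi^2+(\tr M-\xi)^2/(d-1)$, we have
\[
2Z\tr M-2|M|^2\le2Z\xi-2\xi^2+\tfrac{d-1}2Z^2 .
\]
Now substitute $\xi=\omega-\theta Z/2$, and note that $2Z\omega=p^{1-\theta}\nabla p\cdot\nabla P$. This gives
\[
p^{1-\theta}\cL P\le-2\omega^2+2(1+2\kappa-\theta)Z\omega-c_0Z^2,
\]
and therefore
\begin{equation}\label{eq:LP}
\cL P\le(1+2\kappa-\theta)\nabla p\cdot\nabla P-c_0\,p^{-\theta-1}P^2 .
\end{equation}

Fix $\zeta\in C_c^\infty(Q_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/2}$. At a positive maximum of $\zeta^2P$ we have $\nabla P=-2P\nabla\zeta/\zeta$ and $\cL(\zeta^2P)\ge0$. By \eqref{eq:LP}, at this point
\[
c_0\,\zeta^2p^{-\theta-1}P^2\le C\zeta P|\nabla p|+C(1+p)P .
\]
Divide by $pP$, and use $|\nabla p|=p^{-\theta/2}P^{1/2}$ and the lower bound on $p$. The quantity $\Gamma=\zeta^2p^{-\theta-2}P$ then satisfies $c_0\Gamma\le C\sqrt\Gamma+C$, so it is bounded. Since $\theta+2\le0$, the maximum of $\zeta^2P=p^{\theta+2}\Gamma$ is at most $C$.

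Thus $P\le C$ in $Q_{1/2}$. In terms of $w$, this says that
\[
|\nabla w|\le Cw^{1-\sigma_0},\qquad\sigma_0=\tfrac12(m-1)(\theta+2)=\big(m-\tfrac12\big)_+ .
\]
We have $\sigma_0<m/2$, and any $\sigma\in(\sigma_0,m/2)$ has the required property.
\end{proof}

\end{document}
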